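\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\D}{\,\mathrm d}

\begin{document}

\title{A short proof of the Erd\H{o}s--R\'ev\'esz type law of the iterated logarithm for reflected fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Q$ be the stationary storage process fed by a fractional Brownian motion with Hurst parameter $H\in(0,1)$. D\k{e}bicki and Kosi\'nski found an integral test for the event $\{Q(t)>f(t)\text{ i.o.}\}$ and an Erd\H{o}s--R\'ev\'esz type law of the iterated logarithm for the last time at which $Q$ reaches a critical curve. We give a short proof of both theorems. It rests on one observation: the remote past of the input affects $Q$ no more than a small change of the service rate does. The high exceedances of $Q$ are therefore trapped, almost surely, between two sequences of independent trials. The integral test becomes the Borel--Cantelli lemma, and the law of the iterated logarithm becomes the law of the largest spacing of a Poisson process. Neither discretization nor Berman's inequality is needed.
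\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

Reflected fractional Brownian motion is a standard model for the content of a buffer with self-similar input; see \cite{Norros}. Let $B_H=\{B_H(t):t\in\RR\}$ be a fractional Brownian motion (fBm) with Hurst parameter $H\in(0,1)$, normalized by $B_H(0)=0$ and $\EE(B_H(t)-B_H(s))^2=|t-s|^{2H}$. With unit service rate, the stationary buffer content is
\[
Q(t)=\sup_{-\infty<s\le t}\bigl(B_H(t)-B_H(s)-(t-s)\bigr),\qquad t\in\RR.
\]
The tail of $Q(0)$ was determined by H\"usler and Piterbarg \cite{HP99}, and the growth of the running maximum of $Q$ was studied in \cite{ZG,HP04}. The almost sure behavior of the high exceedances of $Q$ is described by two theorems of D\k{e}bicki and Kosi\'nski \cite{DK}. The aim of this note is to prove them by a simpler method. Put
\[
z(u)=\frac1u\,\PP\Bigl(\sup_{t\in[0,u]}Q(t)>u\Bigr),\qquad u>0.
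\]
The first theorem is an integral test of the kind that Watanabe \cite{Watanabe} obtained for stationary Gaussian processes. Here ``i.o.'' means ``for an unbounded set of $t>0$''.

\begin{theorem}[{\cite[Theorem 1]{DK}}]
\label{thm:equiv}
Let $f$ be positive and nondecreasing on $[T,\infty)$, and let $\mathscr I_f=\int_T^\infty z(f(t))\D t$. Then
\[
\PP\bigl(Q(t)>f(t)\ \text{\rm i.o.}\bigr)=
\begin{cases}0&\text{if }\mathscr I_f<\infty,\\ 1&\text{if }\mathscr I_f=\infty.\end{cases}
\]
\end{theorem}

The critical curves are identified by a tail estimate of Piterbarg \cite[Theorem 7]{Piterbarg}; see also \cite[Section 3]{DL}. Write
\[
v=v(u)=Au^{1-H},\qquad A=H^{-H}(1-H)^{H-1},
\]
and let $\Psi$ be the standard normal tail. There is $c_H\in(0,\infty)$ such that, for each fixed $K>0$,
\begin{equation}
\label{eq:Pit}
\PP\Bigl(\sup_{t\in[0,Ku]}Q(t)>u\Bigr)\sim c_H\,K\,v^{\frac2H-1}\Psi(v),\qquad u\to\infty.
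\end{equation}
Let $\log_2t=\log\log t$ and $C_H=(2(1-H)^2-H)/(2H(1-H))$. For $p\in\RR$ and large $t$ define
\[
f_p(t)=\Bigl(\frac{2}{A^2}\bigl(\log t+(1+C_H-p)\log_2t\bigr)\Bigr)^{\frac1{2(1-H)}}.
\]
This function is eventually strictly increasing, and its values on a bounded interval will play no role. Substitution in \eqref{eq:Pit} gives a constant $\mathscr C\in(0,\infty)$ with
\begin{equation}
\label{eq:zp}
z(f_p(t))\sim\mathscr C\,t^{-1}\log^{p-1}t,\qquad t\to\infty.
\end{equation}
Thus $Q$ exceeds $f_p$ infinitely often exactly when $p\ge0$. The second theorem measures the longest waits between these exceedances. Let
\[
\xi_p(t)=\sup\{s\in[0,t]:Q(s)\ge f_p(s)\},\qquad h_p(t)=\frac{p\log_2t}{z(f_p(t))}.
\]

\begin{theorem}[{\cite[Theorem 2]{DK}}]
\label{thm:main}
With probability one,
\[
\liminf_{t\to\infty}\frac{\xi_p(t)-t}{h_p(t)}=-1\quad\text{when }p>1,
\qquad
\liminf_{t\to\infty}\frac{\log(\xi_p(t)/t)}{h_p(t)/t}=-1\quad\text{when }0<p\le1.
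\]
\end{theorem}

Laws of this type go back to Erd\H{o}s and R\'ev\'esz \cite{ER} for Brownian motion and to Shao \cite{Shao} for stationary Gaussian processes. The proof in \cite{DK} represents $Q$ through a two-parameter Gaussian field, truncates and discretizes that field, and estimates the multiple sums produced by Berman's inequality. It ends with a Borel--Cantelli lemma for dependent events, along subsequences chosen according to $p$. Kosi\'nski and Liu \cite{KL} extended both theorems to more general Gaussian inputs by the same scheme. These two are the only earlier proofs we know of.

Our argument is pathwise. We cut time at the squares $k^2$. Shortly after a cut, the contribution of all earlier noise to the increments of $B_H$ is dominated by a very small drift (Lemma~\ref{lem:memory}). On most of $[k^2,(k+1)^2]$, the process $Q$ therefore lies between two queues with service rates close to $1$ that are driven by the noise of that interval alone. Both theorems then reduce to facts about independent trials, and all $p>0$ are treated together. The only result about $Q$ that we import is \eqref{eq:Pit}. It concerns one level and one window of length proportional to that level, and it is also the starting point of \cite{DK}, where it determines $f_p$ and $h_p$. We use self-similarity and the moving-average form of fBm, so we make no claim about the general inputs of \cite{KL}.

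Several ingredients are borrowed. The splitting of fBm into an innovation and a smooth function of the past comes from the representation of Mandelbrot and Van Ness \cite{MvN}, and it is a standard tool for equations driven by fBm \cite{Hairer,HL}. Paying for independence with a small change of a parameter is known in percolation as sprinkling; see \cite{Muirhead} for a Gaussian version. Long blocks separated by short gaps are classical in extreme value theory \cite{LLR}, and so is the truncation of $f$ in an integral test \cite{Watanabe}. Longest gaps are studied through a Poisson time change in, e.g., \cite{AIS}. What we add is the comparison of service rates and the resulting reduction to independent trials.

Section~\ref{sec:prelim} contains the scaling properties of $Q$ and the comparison of service rates. Section~\ref{sec:aux} constructs the independent trials and finds their longest gaps. The theorems are deduced in Section~\ref{sec:proofs}.

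\section{Properties of the storage process}
\label{sec:prelim}

For an input path $x$ and a service rate $c>0$ let
\[
Q_x^c(t)=\sup_{s\le t}\bigl(x(t)-x(s)-c(t-s)\bigr).
\]
We abbreviate $Q^c=Q^c_{B_H}$, so that $Q=Q^1$. Each $Q^c$ is stationary.

\subsection{Asymptotics}
By self-similarity,
\[
uz(u)=\PP\Bigl(\sup_{t\in[0,1],\ s\le t}\frac{B_H(t)-B_H(s)}{1+t-s}>u^{1-H}\Bigr),
\]
so $z$ is nonincreasing. From \eqref{eq:Pit},
\begin{equation}
\label{eq:z}
z(u)\sim\mathrm{const}\cdot v^{2C_H}e^{-v^2/2},\qquad u\to\infty.
\end{equation}
A change of rate is equivalent to a change of level. Indeed, if $\lambda=c^{1/(1-H)}$, then $\lambda^HQ^c(\cdot/\lambda)$ is the unit-rate storage process fed by the fBm $\lambda^HB_H(\cdot/\lambda)$. Hence
\begin{equation}
\label{eq:scale}
\PP\Bigl(\sup_{[0,\ell]}Q^c>u\Bigr)=\PP\Bigl(\sup_{[0,\lambda\ell]}Q>\lambda^Hu\Bigr),
\qquad v(\lambda^Hu)=c^Hv(u).
\end{equation}

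\subsection{Decomposition}
Following \cite{MvN}, we realize the fBm as
\[
B_H(t)=\gamma_H\int_\RR\Bigl((t-r)_+^{H-\frac12}-(-r)_+^{H-\frac12}\Bigr)\D W(r),
\]
where $W$ is a two-sided Brownian motion, $\gamma_H>0$ is a constant, and $x_+^\alpha$ means $x^\alpha$ for $x>0$ and $0$ otherwise. For $a,t\in\RR$ put
\[
X_a(t)=\gamma_H\int_a^\infty(t-r)_+^{H-\frac12}\D W(r),\qquad R_a(t)=B_H(t)-X_a(t).
\]
The increments of $X_a$ have variances no larger than those of $B_H$, so we may take $X_a$ and $R_a$ continuous. Note that $X_a=0$ on $(-\infty,a]$. For $a\le t\le b$, the variable $Q^c_{X_a}(t)$ is a function of the increments of $W$ on $[a,b]$.

We use Fernique's theorem \cite{Fernique} in the following form: if a countable centered Gaussian family $(Y_i)$ has $\eta=\sup_i|Y_i|<\infty$ a.s., then $\EE e^{\kappa\eta^2}<\infty$ for some $\kappa>0$.

\begin{lem}
\label{lem:memory}
There are $K_0,\kappa>0$, depending only on $H$, with the following property. For all $a\in\RR$, $g>0$ and $\delta\in(0,\frac12)$ there is an event $G=G(a,g,\delta)$ such that
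\[
\PP(G^c)\le K_0\exp\bigl(-\kappa\delta^2g^{2-2H}\bigr)
\]
and, on $G$,
\begin{equation}
\label{eq:chain}
Q^{1+2\delta}(t)\le Q_{X_a}^{1+\delta}(t)\le Q(t)\le Q_{X_a}^{1-\delta}(t)\le Q^{1-2\delta}(t)
\qquad\text{for all }t\ge a+g.
\end{equation}
\end{lem}

\begin{proof}
Let
\[
\eta(a,g)=\sup_{t\ge a+g,\ s<t}\frac{|R_a(t)-R_a(s)|}{t-s},\qquad G=\{\eta(a,g)\le\delta\}.
\]
On $G$, the increments of $B_H$ and $X_a$ over $[s,t]$ differ by at most $\delta(t-s)$ whenever $t\ge a+g$ and $s\le t$. This gives \eqref{eq:chain}. By the shift and scale invariance of $W$, the variable $\eta(a,g)$ has the law of $g^{H-1}\eta(0,1)$. By the theorem of Fernique and Markov's inequality, it remains to show that $\eta(0,1)<\infty$ a.s.

Write $R=R_0$. For $t>0$, the integral defining $R(t)$ extends over $r<0$ only. Differentiating its kernel, set
\[
Y_j(t)=\gamma_H\int_{-\infty}^0\partial_t^j(t-r)^{H-\frac12}\D W(r),\qquad j=1,2,\quad t>0.
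\]
The It\^o isometry gives $\EE|Y_j(t)|=\mathrm{const}\cdot t^{H-j}$. By Taylor's formula for the kernel and the stochastic Fubini theorem,
\[
R(t)=R(\tfrac12)+(t-\tfrac12)Y_1(\tfrac12)+\int_{1/2}^t(t-x)Y_2(x)\D x,\qquad t\ge\tfrac12.
\]
So $R$ is Lipschitz on $[\frac12,\infty)$ with constant $V=|Y_1(\frac12)|+\int_{1/2}^\infty|Y_2(x)|\D x$, and $\EE V<\infty$ because $H<1$.

On $(-\infty,0]$ we have $R=B_H$, which a.s.\ grows sublinearly. As $R$ is continuous, there is an a.s.\ finite $V'$ with $|R(\frac12)-R(s)|\le V'(1-s)$ for all $s\le\frac12$. For $s\le\frac12$ and $t\ge1$ we get
\[
|R(t)-R(s)|\le V(t-\tfrac12)+V'(1-s)\le(V+V')(t-s).
\]
Therefore $\eta(0,1)\le V+V'<\infty$.
\end{proof}

\section{Auxiliary Lemmas}
\label{sec:aux}

We first extend \eqref{eq:Pit} to long windows. For $c=1$ the extension is known \cite{HP04,DL}, but Lemma~\ref{lem:memory} gives a quick proof.

\begin{lem}
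\label{lem:long}
Let $u$, $\ell$ and $c$ vary so that $u\to\infty$, $\ell/u\to\infty$, $\ell=O(e^{v^2/3})$ and $(c-1)v^2\to0$. Then
\[
\PP\Bigl(\sup_{[0,\ell]}Q^c>u\Bigr)\sim\ell z(u).
\]
\end{lem}

\begin{proof}
In \eqref{eq:scale} we have $\lambda\to1$ and $v(\lambda^Hu)^2-v^2\to0$, so $z(\lambda^Hu)\sim z(u)$ by \eqref{eq:z}. We may thus assume that $c=1$.

Take $\delta=1/20$ and fix $K$ so large that the event $G=G(0,Ku,\delta)$ of Lemma~\ref{lem:memory} satisfies $\PP(G^c)\le K_0e^{-v^2}$. Let
\[
I_j=[(j-1)Ku,jKu],\qquad E_j=\Bigl\{\sup_{I_j}Q>u\Bigr\},\qquad q=\PP(E_0),\qquad n=\lfloor\ell/(Ku)\rfloor.
\]
Then $n\to\infty$, and $nq\sim\ell z(u)$ by \eqref{eq:Pit}. Stationarity and Bonferroni's inequality give
\[
nq-n\sum_{j=1}^n\PP(E_0\cap E_j)\le\PP\Bigl(\sup_{[0,\ell]}Q>u\Bigr)\le(n+1)q,
\]
so it suffices to show that the sum is $o(q)$. Applying \eqref{eq:Pit} with $K$ and $2K$, we get
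\[
\PP(E_0\cap E_1)=2q-\PP(E_0\cup E_1)=o(q).
\]
For $j\ge2$ let $E_j'=\{\sup_{I_j}Q_{X_0}^{1-\delta}>u\}$. This event is independent of $E_0$, which depends only on $W$ before time $0$. The last two inequalities in \eqref{eq:chain} yield
\[
\PP(E_0\cap E_j)\le q\,\PP(E_j')+\PP(G^c)\le q\,\PP\Bigl(\sup_{[0,Ku]}Q^{0.9}>u\Bigr)+2\PP(G^c).
\]
By \eqref{eq:scale} and \eqref{eq:Pit}, the supremum probability on the right is $\exp(-0.9^{2H}v^2/2+o(v^2))$, and $0.9^{2H}>0.81$. Also $q=\exp(-v^2/2+o(v^2))$. Hence $\PP(E_0\cap E_j)\le3qe^{-2v^2/5}$ for all large $u$ and all $j\ge2$. Since $n=O(e^{v^2/3})$, these terms add up to $o(q)$.
\end{proof}

The next lemma removes the dependence from the problem. Let
\[
M_k=\sup_{t\in[k^2,(k+1)^2]}Q(t).
\]

\begin{lem}
\label{lem:sandwich}
Suppose that $\frac72\log k\le v(u_k)^2\le7\log k$ for all large $k$. Then there are two sequences $(A_k^-)$ and $(A_k^+)$, each consisting of independent events, such that $\PP(A_k^\pm)\sim2kz(u_k)$ and, almost surely,
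\[
\mathbf 1_{A_k^-}\le\mathbf 1_{\{M_k>u_k\}}\le\mathbf 1_{A_k^+}\qquad\text{for all large }k.
\]
\end{lem}

\begin{proof}
Only large $k$ matter. Put $\delta_k=k^{-(1-H)/4}$, $J_k=[k^2+\sqrt k,(k+1)^2]$ and
\[
A_k^\pm=\Bigl\{\sup_{J_k}Q_{X_{k^2}}^{1\mp\delta_k}>u_k\Bigr\}.
\]
These events depend only on the increments of $W$ on $[k^2,(k+1)^2]$, which gives the independence. The event $G_k=G(k^2,\sqrt k,\delta_k)$ satisfies $\PP(G_k^c)\le K_0\exp(-\kappa k^{(1-H)/2})$. Within $G_k$, by \eqref{eq:chain},
\begin{equation}
\label{eq:incl}
\Bigl\{\sup_{J_k}Q^{1+2\delta_k}>u_k\Bigr\}\subset A_k^-\subset\Bigl\{\sup_{J_k}Q>u_k\Bigr\}\subset A_k^+\subset\Bigl\{\sup_{J_k}Q^{1-2\delta_k}>u_k\Bigr\}.
\end{equation}
The assumption implies that $u_k$ is of the order of a power of $\log k$, that $\delta_kv(u_k)^2\to0$, and that $e^{v(u_k)^2/3}\ge k^{7/6}$. By Lemma~\ref{lem:long}, both outer events in \eqref{eq:incl} have probability asymptotic to $2kz(u_k)$. Moreover, \eqref{eq:z} gives
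\[
k^{-7/2+o(1)}\le z(u_k)\le k^{-7/4+o(1)}.
\]
So $\PP(G_k^c)=o(kz(u_k))$, and therefore $\PP(A_k^\pm)\sim2kz(u_k)$.

For the omitted part of the block, Lemma~\ref{lem:long} gives
\[
\PP\Bigl(\sup_{[k^2,k^2+\sqrt k]}Q>u_k\Bigr)\sim\sqrt k\,z(u_k)\le k^{-5/4+o(1)}.
\]
These probabilities are summable, and so are the $\PP(G_k^c)$. Almost surely, then, for all large $k$ the event $G_k$ occurs, and $M_k>u_k$ holds if and only if $\sup_{J_k}Q>u_k$. Now use \eqref{eq:incl}.
\end{proof}

The last lemma is an elementary fact about rare independent successes.

\begin{lem}
\label{lem:gaps}
Let $L_k$ increase to infinity with $L_k-L_{k-1}\to0$, and let $A_k$ be independent events with $\PP(A_k)\sim L_k-L_{k-1}$. Let $\nu(n)$ be the largest $k\le n$ for which $A_k$ occurs. Then, almost surely, $\nu(n)\to\infty$ and
\[
\limsup_{n\to\infty}\frac{L_n-L_{\nu(n)}}{\log L_n}=1.
\]
\end{lem}

\begin{proof}
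The Borel--Cantelli lemma gives $\nu(n)\to\infty$. Finitely many events may thus be altered, and we assume that $\PP(A_k)<1$ for all $k$. Put $\mu_k=-\log(1-\PP(A_k))$ and $\Lambda_n=\mu_1+\dots+\mu_n$. Since $\mu_k\sim L_k-L_{k-1}$, we have $\Lambda_n\sim L_n$ and $\Lambda_n-\Lambda_{\nu(n)}=(1+o(1))(L_n-L_{\nu(n)})$. It is therefore enough to prove the claim with $\Lambda$ in place of $L$.

The claim depends only on the joint law of the events. So we may take $A_k$ to be the event that a unit-rate Poisson process $\Gamma_1<\Gamma_2<\cdots$ has a point in $(\Lambda_{k-1},\Lambda_k]$. Let $D(x)$ be the distance from $x$ to the last point in $[0,x]$. The spacings are independent with $\PP(\Gamma_{j+1}-\Gamma_j>a\log j)=j^{-a}$, and $\Gamma_j\sim j$ a.s. The two Borel--Cantelli lemmas give
\[
\limsup_{x\to\infty}\frac{D(x)}{\log x}=\limsup_{j\to\infty}\frac{\Gamma_{j+1}-\Gamma_j}{\log j}=1\quad\text{a.s.}
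\]
The same upper limit is attained along $x=\Lambda_n$, because $D(x)\le D(\Lambda_n)+\mu_{n+1}$ on $[\Lambda_n,\Lambda_{n+1}]$. Finally, $D(\Lambda_n)$ differs from $\Lambda_n-\Lambda_{\nu(n)}$ by at most $\mu_{\nu(n)}$, which tends to $0$.
\end{proof}

\section{Proof of the main results}
\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:equiv}]
Define $f_*$ and $f^*$ by $v(f_*(t))^2=\frac74\log t$ and $v(f^*(t))^2=3\log t$. By \eqref{eq:z},
\[
z(f_*(t))=t^{-7/8+o(1)},\qquad z(f^*(t))=t^{-3/2+o(1)}.
\]

\smallskip
\noindent\textit{Step 1.} Assume that $f_*\le f\le f^*$ eventually. Since $z(f(t))$ is nonincreasing, the integral $\mathscr I_f$ and the series $\sum kz(f(k^2))$ and $\sum kz(f((k+1)^2))$ converge or diverge together.

If they converge, apply Lemma~\ref{lem:sandwich} with $u_k=f(k^2)$. Almost surely only finitely many $A_k^+$ occur. So $M_k\le f(k^2)$ for all large $k$, and $Q\le f$ eventually.

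If they diverge, apply it with $u_k=f((k+1)^2)$. Almost surely infinitely many of the independent events $A_k^-$ occur. So $M_k>f((k+1)^2)$ for infinitely many $k$, and $Q>f$ i.o.

\smallskip
\noindent\textit{Step 2.} For general $f$ put $\tilde f=\min(\max(f,f_*),f^*)$, a function covered by Step 1. Suppose that $f(t_n)\le f_*(t_n)$ for some $t_n\to\infty$. Then $\mathscr I_f=\mathscr I_{\tilde f}=\infty$, since $[t_n/2,t_n]$ contributes at least $\frac12t_nz(f_*(t_n))\to\infty$ to each integral. If there is no such sequence, then eventually $\tilde f=\min(f,f^*)$ and $z(f)\le z(\tilde f)\le z(f)+z(f^*)$. In either case the two integrals converge or diverge together.

If they converge, we are in the second case, and Step 1 gives $Q\le\tilde f\le f$ eventually, a.s. If they diverge, Step 1 shows that a.s.\ $Q>\tilde f$ i.o., while $Q\le f^*$ eventually. At a large time with $Q>\tilde f$ we then have $\tilde f<f^*$, and hence $\tilde f\ge f$. Thus $Q>f$ i.o.
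\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Fix $p>0$ and put $L(t)=(\mathscr C/p)\log^pt$.

\smallskip
\noindent\textit{Step 1.} We show that, almost surely, $\xi_p(t)\to\infty$ and
\begin{equation}
\label{eq:clock}
\limsup_{t\to\infty}\frac{L(t)-L(\xi_p(t))}{\log L(t)}=1.
\end{equation}
Take the events $A_k^-$ of Lemma~\ref{lem:sandwich} for the levels $f_p((k+1)^2)$, and the events $A_k^+$ for the levels $f_p((k-1)^2)$. The lemma applies because $v(u_k)^2\sim4\log k$ for both choices. With $L_k=L(k^2)$, relation \eqref{eq:zp} gives
\[
\PP(A_k^\pm)\sim2\mathscr Ck^{-1}\log^{p-1}(k^2)\sim L_k-L_{k-1}\to0.
\]
So both sequences satisfy the assumptions of Lemma~\ref{lem:gaps}. Let $\nu^\pm$ be their last-success indices.

Almost surely, the following two statements hold for all large $k$. If $A_k^-$ occurs, then $Q>f_p$ somewhere in $[k^2,(k+1)^2]$. If $Q\ge f_p$ somewhere in that interval, then $M_k>f_p((k-1)^2)$, and so $A_k^+$ occurs. Hence, for large $t$ and $n=\lfloor\sqrt t\rfloor$,
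\[
\nu^-(n-1)^2\le\xi_p(t)\le(\nu^+(n)+1)^2.
\]
In particular $\xi_p(t)\to\infty$. Since $L_k-L_{k-1}\to0$, it follows that
\[
L_n-L_{\nu^+(n)}-o(1)\le L(t)-L(\xi_p(t))\le L_{n-1}-L_{\nu^-(n-1)}+o(1).
\]
Lemma~\ref{lem:gaps}, applied to both sides, gives \eqref{eq:clock}.

\smallskip
\noindent\textit{Step 2.} By \eqref{eq:clock} we have $L(\xi_p(t))\sim L(t)$, that is, $\log\xi_p(t)\sim\log t$. The mean value theorem for $x\mapsto x^p$ then gives
\[
L(t)-L(\xi_p(t))=(1+o(1))\,\mathscr C\,(\log t)^{p-1}\log\frac{t}{\xi_p(t)}.
\]
Moreover, $\log L(t)\sim p\log_2t$, and $h_p(t)/t\sim p\,\mathscr C^{-1}(\log t)^{1-p}\log_2t$ by \eqref{eq:zp}. Therefore \eqref{eq:clock} reads
\[
\limsup_{t\to\infty}\frac{\log(t/\xi_p(t))}{h_p(t)/t}=1\quad\text{a.s.}
\]
This holds for every $p>0$, and for $p\le1$ it is the assertion. If $p>1$, then $h_p(t)/t\to0$, so $\xi_p(t)/t\to1$. Thus $\log(t/\xi_p(t))=(1+o(1))(t-\xi_p(t))/t$, which gives the assertion in this case too.
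\end{proof}

\begin{remark}
Step 1 of the last proof also works at the boundary value $p=0$, with $L(t)=\mathscr C\log_2t$. It yields
\[
\limsup_{t\to\infty}\frac{\log_2t-\log_2\xi_0(t)}{\log\log_2t}=\frac1{\mathscr C}\quad\text{a.s.}
\]
\end{remark}

\end{document}
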